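\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\xx}{\mathbf x}
\newcommand{\ol}{\overline}

\begin{document}

\title{Bethe subalgebras of the big shuffle algebra via string removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Tsymbaliuk showed that conditions at $0$ and $\infty$ cut out of the big shuffle algebra of type $A^{(1)}_{n-1}$ a polynomial algebra with explicit generators. We give a short proof of this theorem by two recursions that remove variables. It holds for every $d$ and every $q$ that is not a root of unity. We also correct the condition for the generators to be free.
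\end{abstract}

\maketitle

\section*{Introduction}

Shuffle algebras of the kind considered here go back to Feigin and Odesskii~\cite{FO}. In the \emph{small} shuffle algebra, the functions with equal limits at $0$ and $\infty$ form a polynomial algebra~\cite{FHHSY}. Feigin and Tsymbaliuk defined analogous subspaces $\A(\ol s)$ of the \emph{big} shuffle algebra. Their main result~\cite[Theorem 2.3]{FT} says that, for generic $\ol s$, this subspace is a polynomial algebra generated by explicit elements $F_k^\mu$. They then used it to identify $\A(\ol s)$ with a Bethe subalgebra, an application that we do not revisit.

We know of two earlier approaches. The proof in~\cite{FT} (see also~\cite[Chapter 3]{T}) estimates growth rates to place products of the $F_k^\mu$ in $\A(\ol s)$. It bounds dimensions from above by the Gordon filtration, indexed by collections of intervals, and from below by a second filtration, indexed by Young diagrams. A further computation gives commutativity. Feigin, Jimbo and Mukhin~\cite{FJM}, who treat $\mathfrak{gl}_{m|n}$ for generic $q,d$, keep the Gordon filtration and add a fusion homomorphism that allows induction on the rank.

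Our purpose is to give a simpler proof. We still compare dimensions, but we never specialize along a partition.
\begin{itemize}
\item[$\circ$] For the upper bound we specialize a single \emph{string} of variables. The string splits off as an explicit factor, because a Laurent polynomial in one variable that is bounded at $0$ and $\infty$ is constant. No degrees have to be counted.
\item[$\circ$] Specializing a single \emph{stack} of variables in a product of generators lowers the index $k$ of every factor by one. This formula drives one induction, which gives both independence and commutativity.
\end{itemize}
The growth estimates are replaced by Cauchy's determinant, which is the only result we quote.

Several ingredients are borrowed. The comparison of dimensions, the two kinds of geometric progressions, and the positions of the zeros in Lemma~\ref{upper} come from~\cite{FHHSY,N1,N2,FT}. For the small shuffle algebra, interpolation along one string appears in~\cite{GZ}. Lemma~\ref{stack} extends a computation made for two factors in~\cite[Lemma 2.7]{FT}. The idea of checking the limit conditions for all sets of variables is taken from~\cite{FJM}, and the multiplicativity of evaluation on a full string from Negu\c{t}~\cite{N1,N2}.

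The statement printed in~\cite{FT} needs two amendments. It allows arbitrary distinct $\mu_1,\ldots,\mu_n$ in the list of free generators, but one value of $\mu_1\cdots\mu_n$ must be excluded. It also leaves implicit that $q$ is not a root of unity. The statement is false if either amendment is omitted, see Remark~\ref{sharp}.

There are three sections.

$\bullet$ Section 1 defines the big shuffle algebra for $n\geq 3$ and its subspaces $\A(\ol s)$.

$\bullet$ Section 2 introduces the generators, states the theorem and proves it.

$\bullet$ Section 3 adapts the proof to $n=1,2$, for generic $q,d$.

\section{Basic definitions}

\subsection{The algebra $S$}
$\ $

Fix $n\geq 3$ and $q,d\in\CC^*$, with $q$ not a root of unity. Put
$$q_1:=q^{-1}d,\qquad q_3:=q^{-1}d^{-1},\qquad \Gamma:=q^\ZZ d^\ZZ,$$
so that $q_1q^2q_3=1$. The elements of $[n]:=\ZZ/n\ZZ$ are called \emph{colors}. A set of variables of \emph{degree} $\ol k\in\ZZ_{\geq0}^{[n]}$ contains $k_i$ variables $x_{i,1},\ldots,x_{i,k_i}$ of each color $i$. We write $\delta:=(1,\ldots,1)$. Let
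\begin{equation}\label{omega}
\omega_{i,i}(z)=\frac{z-q^{-2}}{z-1},\qquad
\omega_{i,i+1}(z)=\frac{d^{-1}z-q}{z-1},\qquad
\omega_{i,i-1}(z)=\frac{z-qd^{-1}}{z-1},
\end{equation}
and $\omega_{i,j}=1$ for all other pairs. For variables $x,x'$ of colors $i,j$, put $\omega(x,x'):=\omega_{i,j}(x/x')$, and extend this multiplicatively to sets of variables. For rational functions $F,G$ that are symmetric in each color, the \emph{shuffle product} is
$$(F\star G)(\xx):=\sum_{\xx=A\sqcup B}F(A)\,G(B)\,\omega(A,B),$$
where $A$ and $B$ have the degrees required by $F$ and $G$. It is associative.

Let $S_{\ol k}$ be the space of functions
$$F=f/D,\qquad D:=\prod_{i\in[n]}\prod_{j,j'}(x_{i,j}-x_{i+1,j'}),$$
where $f$ is a Laurent polynomial in a set of variables of degree $\ol k$, symmetric in each color and subject to the \emph{wheel conditions}
$$f=0\quad\text{whenever}\quad x_{i,j}=qd^{\epsilon}x_{i+\epsilon,l}=q^2x_{i,j'}\qquad(\epsilon=\pm1).$$
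Thus a wheel consists of $z$ of some color $i$, of $z'=q_3z$ of color $i+1$, and of either $q^{-2}z$ of color $i$ or $q^2z'$ of color $i+1$.

The \emph{big shuffle algebra} is $S:=\bigoplus_{\ol k}S_{\ol k}$. Let us recall why it is closed under $\star$. The simple poles at $x_{i,j}=x_{i,j'}$ cancel by symmetry. The numerator of $\omega$ vanishes on each cyclically consecutive pair of a wheel, in the order just listed. Hence a wheel lies in $A$, lies in $B$, or annihilates the numerator of $\omega(A,B)$.

\begin{rem}\label{normalization}
Rescaling the products $S_{\ol k}\times S_{\ol l}\to S_{\ol k+\ol l}$ by nonzero constants symmetric in $\ol k,\ol l$ only rescales monomials and commutators of homogeneous elements. It therefore has no effect on Theorem~\ref{main}. In particular, the normalization of the symmetrization in~\cite{FT} does not matter.
\end{rem}

\subsection{The subspaces $\A(\ol s)$}
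$\ $

Given a subset $A$ of the variables of $F$, multiply the members of $A$ by $\xi$, and denote by $\partial^0_AF$ and $\partial^\infty_AF$ the limits as $\xi\to0$ and $\xi\to\infty$. For integers $a\leq b$, let $[a;b]$ be the degree of a set of variables with colors $a,a+1,\ldots,b$.

\begin{defn}[\cite{FT}]
For $\ol s\in(\CC^*)^{[n]}$, the space $\A(\ol s)_{\ol k}$ consists of all $F\in S_{\ol k}$ of total degree $0$ such that, for all $a\le b$ and every subset $A$ of degree $[a;b]$, both limits exist and
\begin{equation}\label{limit}
\partial^\infty_AF=s_a\cdots s_b\cdot\partial^0_AF.
\end{equation}
We put $\A(\ol s):=\bigoplus_{\ol k}\A(\ol s)_{\ol k}$.
\end{defn}

\section{Subalgebras $\A(\ol s)$}

\subsection{The generators}
$\ $

If $s_0\cdots s_{n-1}=1$, we can write $s_i=u_i/u_{i-1}$ with $\ol u\in(\CC^*)^{[n]}$. The choice made in~\cite{FT} is $u_i=s_0\cdots s_i$. Put $U:=u_0\cdots u_{n-1}$. For a set of variables of degree $k\delta$, let
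$$X_i:=\prod_{j=1}^kx_{i,j},\qquad v_i:=u_i\frac{X_i}{X_{i+1}},\qquad
K_k:=\frac1D\prod_{i\in[n]}\Bigl(X_i\prod_{j\ne j'}(x_{i,j}-q^{-2}x_{i,j'})\Bigr).$$
Writing $e_p$ for the elementary symmetric polynomials, define
$$F_k^\mu:=K_k\prod_{i\in[n]}(v_i-\mu)\quad(\mu\in\CC),\qquad
E_{p,k}(\ol u):=K_k\,e_p(v_0,\ldots,v_{n-1})\quad(0\leq p<n).$$
The $F_k^\mu$ are the elements of~\cite{FT}. Note that $E_{p,0}(\ol u)$ is the scalar $e_p(\ol u)$. Since $v_0\cdots v_{n-1}=U$, we have
\begin{equation}\label{expansion}
F_k^\mu=(U+(-\mu)^n)\,E_{0,k}+\sum_{p=1}^{n-1}(-\mu)^{n-p}E_{p,k}.
\end{equation}
So the span $V_k$ of $E_{0,k},\ldots,E_{n-1,k}$ is also spanned by the $F_k^\mu$ with $\mu$ in any infinite set. Its elements have total degree $0$. They lie in $S_{k\delta}$, because every wheel contains two variables of one color with ratio $q^2$.

\begin{lem}\label{member}
Every shuffle product of elements of $V_1,V_2,\ldots$ lies in $\A(\ol s)$.
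\end{lem}

\begin{proof}
Let $G$ be a product of factors $h(x/x')$, where each $h$ is a rational function with $h(0),h(\infty)\in\CC^*$. Let such a factor give the \emph{charge} $h(\infty)/h(0)$ to $x$ and the inverse charge to $x'$, and multiply the charges received by each variable. Checking factor by factor, we see that $\partial^\infty_AG/\partial^0_AG$ is the product of the charges of the members of $A$, for any $A$. It is therefore enough to expand our shuffle product into functions $G$ in which all variables of color $i$ have charge $s_i$.

We use the classical trigonometric form of Frobenius' determinant:
$$\det\Bigl(\frac{ux_j-\mu y_l}{x_j-y_l}\Bigr)_{j,l=1}^k=
(u-\mu)^{k-1}\Bigl(u\prod_jx_j-\mu\prod_jy_j\Bigr)\frac{\prod_{j<l}(x_j-x_l)(y_l-y_j)}{\prod_{j,l}(x_j-y_l)}.$$
Indeed, the left side is a form of degree $k$ in $u,\mu$. It is divisible by $(u-\mu)^{k-1}$, since the matrix has rank at most one for $u=\mu$. The remaining linear factor is found from Cauchy's determinant at $u=0$ and at $\mu=0$. Consequently, for $\mu\notin\{0,u_0,\ldots,u_{n-1}\}$,
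$$F_k^\mu=\prod_{i\in[n]}\Bigl[(u_i-\mu)^{1-k}\det\Bigl(\frac{u_ix_{i,j}-\mu x_{i+1,l}}{x_{i,j}-x_{i+1,l}}\Bigr)_{j,l=1}^k\ \prod_{j\ne j'}\omega(x_{i,j},x_{i,j'})\Bigr].$$
Expand the determinants. In each term, $x_{i,j}$ receives $u_i/\mu$ from its row and $\mu/u_{i-1}$ from its column, while the charges from the $\omega$'s cancel in pairs. So its charge is $s_i$. The additional factors $\omega(A,B)$ in a shuffle product change no charge: the degrees of $A$ and $B$ are multiples of $\delta$, and the ratios $h(\infty)/h(0)$ for the functions~\eqref{omega} are $q^2,q_3,q_1$, whose product is $1$.
\end{proof}

\subsection{Main result}
$\ $

Call $\ol s\in(\CC^*)^{[n]}$ \emph{regular} if $s_a\cdots s_b\notin\Gamma$ whenever $n\nmid b-a+1$. A tuple is called generic in~\cite{FT} if $\prod_is_i^{\alpha_i}\in\Gamma$ forces $\alpha_0=\cdots=\alpha_{n-1}$. Every generic tuple is regular.

\begin{thm}\label{main}
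Let $\ol s$ be regular, with $s_0\cdots s_{n-1}=1$.

\noindent
(a) The space $\A(\ol s)$ is a commutative subalgebra of $S$, freely generated by the $E_{p,k}$ with $0\leq p<n$ and $k\geq1$. In particular, it is generated by the $F_k^\mu$.

\noindent
(b) For pairwise distinct $\mu_1,\ldots,\mu_n\in\CC$, the elements $F_k^{\mu_l}$ with $1\leq l\leq n$ and $k\geq1$ are free generators of $\A(\ol s)$ if and only if $\mu_1\cdots\mu_n\ne U$.
\end{thm}

After a preliminary reduction, we obtain the upper bound by removing a string (Lemma~\ref{upper}) and prove the formula for removing a stack (Lemma~\ref{stack}). We then note that a commutator of generators cannot be a nonzero combination of generators (Lemma~\ref{linear}), and finish by induction. The reduction is needed only for special values of $d$.

\begin{lem}\label{direction}
In proving Theorem~\ref{main}(a), we may assume that
\begin{equation}\label{nonres}
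q_3^{nm}\notin\{1,q^2\}\quad\text{for all integers }m\ne0.
\end{equation}
\end{lem}

\begin{proof}
Suppose $q_3^{nm}=q^{2\alpha}$ and $q_1^{nm'}=q^{2\beta}$, with $m,m'\ne0$ and $\alpha,\beta\in\{0,1\}$. Raising $q_1q^2q_3=1$ to the power $nmm'$ gives $nmm'+\alpha m'+\beta m=0$, which is impossible for $n\geq3$. So~\eqref{nonres} holds for $q_3$ or for $q_1$.

To interchange $q_1$ and $q_3$, rename the color $i$ as $-i$ and replace $d,s_i,u_i$ by $d^{-1},s_{-i},u_{-i-1}^{-1}$. This preserves regularity and the spaces $S$ and $\A(\ol s)$. It multiplies both $\omega_{i,i\pm1}$ by $d$, which is harmless by Remark~\ref{normalization}. It preserves $V_k$, since it inverts the $v_i$ and $e_p(v_0^{-1},\ldots,v_{n-1}^{-1})=e_{n-p}(v_0,\ldots,v_{n-1})/U$.
\end{proof}

We assume~\eqref{nonres} from now on. Give $z_c:=q_3^cy$ the color $c$. The \emph{string} of an integer interval $I=[a,b]$ is $(z_a,\ldots,z_b)$. Let $F|_I$ be the result of substituting it for a set of variables of degree $[a;b]$, with $F|_I:=0$ if there is no such set. The $z_c$ are distinct by~\eqref{nonres}, so no pole is met. The substitution commutes with $\partial_A^0$ and $\partial_A^\infty$ when $A$ is the substituted set or is disjoint from it. Indeed, the lowest and highest coefficients of $D$ in $\xi$ are products of variables and their differences, so they stay nonzero.

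Let $\R:=\CC[T_{p,k}\mid 0\leq p<n,\ k\geq1]$, graded by $\deg T_{p,k}=k\delta$.

\begin{lem}\label{upper}
For every regular $\ol s$ and every $\ol k$, we have $\dim\A(\ol s)_{\ol k}\leq\dim\R_{\ol k}$.
\end{lem}

\begin{proof}
List the intervals, taken up to shifts by $n$, as $I_1,I_2,\ldots$ in order of nondecreasing length. Put
$$\A^m(\ol s)_{\ol k}:=\{F\in\A(\ol s)_{\ol k}\ :\ F|_{I_j}=0\text{ for all }j>m\}.$$
This space is $\A(\ol s)_{\ol k}$ for large $m$, and it is zero for $m=0$ unless $\ol k=0$.

Let $I=I_m=[a,b]$, and take $F=f/D\in\A^m(\ol s)_{\ol k}$ with $F|_I\neq0$. Let $\xx'$ be the set of unspecialized variables. Define
$$\zeta:=\prod_{\substack{c\in I\\ \epsilon=\pm1}}\ \prod_{\substack{x\in\xx'\\ \text{of color }c+\epsilon}}\frac{x-z_{c,\epsilon}}{x-z_c},\qquad
z_{c,\epsilon}:=\begin{cases}q^{2\epsilon}z_{c+\epsilon}&\text{if }c+\epsilon\in I,\\ z_{c+\epsilon}&\text{if }c+\epsilon\notin I.\end{cases}$$
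We claim that
\begin{equation}\label{split}
F|_I=\zeta\cdot F'(\xx'),\qquad\text{where $F'$ does not depend on $y$.}
\end{equation}

First, the numerator of $\zeta$ divides $f|_I$. To see this, fix $x\in\xx'$ of color $i$. If $c+\epsilon\equiv i$, then $f|_I$ vanishes at $x=z_{c,\epsilon}$. For $c+\epsilon\in I$ this is a wheel condition, and otherwise it holds because $x$ prolongs the string. Each of these zeros is $z_j$ or $q^{\pm2}z_j$ with $j\equiv i$. By~\eqref{nonres} they are distinct, except that for special $d$ some $q^2z_j$ may equal some $q^{-2}z_{j'}$. In that case, cut the string after each member of color $i+1$ and give each piece its own parameter $y$. As $n\geq3$, no member of color $i$ is separated from a neighbor. So the wheel conditions still give the zeros $q^{\pm2}z_j$, which are now distinct. The product of the corresponding linear factors divides the specialized $f$, and it still does so when the parameters are made equal again.

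The denominator of $\zeta$ is, up to sign, the product of the factors of $D|_I$ that involve both $y$ and $\xx'$. Hence $F':=F|_I/\zeta$ is a Laurent polynomial in $y$ and $\xx'$, divided by $D(\xx')$. Both $F|_I$ and $\zeta^{-1}$ have finite limits as $y\to0$ and as $y\to\infty$. So $F'$ is constant in $y$, which proves~\eqref{split}.

By~\eqref{split}, $F'$ inherits from $F$ the symmetry, the total degree $0$, the wheel conditions and the vanishing on the strings of all $I_j$ with $j>m$. Each factor of $\zeta$ is a function of $x/y$ whose values at $0$ and $\infty$ lie in $\Gamma$. This has two consequences.
\begin{itemize}
\item[$\circ$] Condition~\eqref{limit} for the string itself gives $s_a\cdots s_b\in\Gamma$. So $n$ divides $|I|$.
\item[$\circ$] Condition~\eqref{limit} for subsets of $\xx'$ gives $F'\in\A^m(\ol s')_{\ol k-[a;b]}$, where $s_i/s_i'\in\Gamma$ is the charge in $\zeta$ of a variable of color $i$. The tuple $\ol s'$ is regular and depends only on $\ol s$ and $I$.
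\end{itemize}
The kernel of $F\mapsto F|_I$ on $\A^m(\ol s)_{\ol k}$ is $\A^{m-1}(\ol s)_{\ol k}$. So these two spaces coincide if $n\nmid|I|$, and otherwise
$$\dim\A^m(\ol s)_{\ol k}\leq\dim\A^{m-1}(\ol s)_{\ol k}+\dim\A^m(\ol s')_{\ol k-[a;b]}.$$
Match $T_{p,k}$ with the interval $[p+1,p+nk]$, and let $\R^m\subset\R$ be generated by the variables whose intervals are among $I_1,\ldots,I_m$. The numbers $\dim\R^m_{\ol k}$ satisfy the same recursion with equality. The lemma follows by induction on $m$ and $\ol k$, for all regular $\ol s$ at once.
\end{proof}

Now let $\ol y=(y_i)_{i\in[n]}$ be independent parameters. The \emph{layer} $L_t:=\{q^{-2t}y_i\}_{i\in[n]}$ has one member of each color $i$. For $1\leq r\leq N$ and $F\in S_{N\delta}$, let $\rho_rF$ be the result of substituting the \emph{stack} $L_1\sqcup\cdots\sqcup L_r$ for a set of variables of degree $r\delta$. Put $u_i':=u_iy_i/y_{i+1}$.

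\begin{lem}\label{stack}
The map $\rho_r$ annihilates every product of fewer than $r$ elements $E_{p,k}$. For $k_1,\ldots,k_r\geq1$ with sum $N$,
\begin{equation}\label{lower}
\rho_r\bigl(E_{p_1,k_1}(\ol u)\star\cdots\star E_{p_r,k_r}(\ol u)\bigr)=
Z\cdot\bigl(E_{p_1,k_1-1}(\ol u')\star\cdots\star E_{p_r,k_r-1}(\ol u')\bigr),
\end{equation}
where $Z$ is a nonzero rational function determined by $N$ and $r$.
\end{lem}

\begin{proof}
A term of the shuffle product distributes the variables among the factors. No term has a pole on the stack, since $q$ is not a root of unity. A term vanishes if $q^{-2(t+1)}y_i$ goes to the same factor as $q^{-2t}y_i$, because of $K_k$, or to an earlier factor, because of $\omega_{i,i}$. So at least $r$ factors are needed, and if there are exactly $r$, the $t$-th one receives $L_t$. The terms on both sides of~\eqref{lower} are thus indexed by the same decompositions $A_1\sqcup\cdots\sqcup A_r$ of the remaining variables.

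For a layer $L=\{w_i\}$ and a variable $x$ of color $i$, put
$$\kappa(x,L):=\frac{(x-q^{-2}w_i)(w_i-q^{-2}x)}{(x-w_{i+1})(w_{i-1}-x)}.$$
By the definition of $E_{p,k}$,
$$E_{p,k}(\ol u)(L\sqcup A)=K_1(L)\prod_{x\in A}\kappa(x,L)\cdot E_{p,k-1}(\ol u')(A).$$
So the ratio of corresponding terms is $\prod_tK_1(L_t)\prod_{t<t'}\omega(L_t,L_{t'})\prod_t\prod_{x\in A_t}g_t(x)$, where
$$g_t(x):=\prod_{t'<t}\omega(L_{t'},x)\cdot\kappa(x,L_t)\cdot\prod_{t'>t}\omega(x,L_{t'}).$$
This ratio is nonzero, and it remains to see that $g_t=g_{t+1}$. That is the identity
$$\kappa(x,L)\,\omega(x,q^{-2}L)=\omega(L,x)\,\kappa(x,q^{-2}L).$$
By~\eqref{omega}, both of its sides equal
\[
\frac{d^{-1}(w_i-q^{-2}x)(x-q^{-4}w_i)(x-q_1w_{i+1})(x-q_3w_{i-1})}
{(x-w_{i+1})(w_{i-1}-x)(x-q^{-2}w_{i+1})(x-q^{-2}w_{i-1})}.\qedhere
\]
\end{proof}

\begin{lem}\label{linear}
Let $\ol s$ be as in Theorem~\ref{main}, $F\in V_k$ and $G\in V_l$, with $k,l\geq 1$. If $[F,G]:=F\star G-G\star F$ lies in $V_{k+l}$, then it is zero.
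\end{lem}

\begin{proof}
For $H\in S_{N\delta}$ of total degree $0$ and $0\leq p<n$, put $\phi_p(H):=H|_{[p+1,p+nN]}\in\CC$. Since $\omega(z_c,z_{c+1})=0$, at most one term survives in $\phi_p(F\star G)$, namely the one in which $G$ receives the first $nl$ members of the string. Divide the string into consecutive blocks $B_1,B_2,\ldots$ of size $n$. For $\alpha>\beta$, the number $\omega(B_\alpha,B_\beta)=:W(\alpha-\beta)$ depends only on $\alpha-\beta$. Therefore
$$\phi_p(F\star G)=\phi_p(F)\,\phi_p(G)\prod_{\alpha=1}^k\prod_{\beta=1}^lW(\alpha+\beta-1)=\phi_p(G\star F).$$

It remains to show that the $n$ functionals $\phi_p$ are linearly independent on $V_N$, since $\dim V_N\leq n$. On the string defining $\phi_p$ we have $K_N\ne0$ by~\eqref{nonres}, and
$$v_i=q_3^{-N}u_i\quad(i\ne p),\qquad v_p=q_3^{nN}\cdot q_3^{-N}u_p.$$
The $u_i$ are distinct by regularity, and $q_3^{nN}\ne1$. So for $\mu=q_3^{-N}u_j$, the number $\phi_p(F_N^\mu)$ is nonzero exactly when $j=p$.
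\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) For $P\in\R$, let $P(\ol u)$ be obtained by substituting $E_{p,k}(\ol u)$ for $T_{p,k}$, with the factors of each monomial in some fixed order. It lies in $\A(\ol s)$ by Lemma~\ref{member}. By Lemma~\ref{upper}, $\A(\ol s)_{\ol k}=0$ for $\ol k\notin\ZZ\delta$. So it suffices to prove the following for all $N$ and all $\ol u$ with regular $\ol s$:
\begin{center}
\emph{$P\mapsto P(\ol u)$ is a bijection $\R_{N\delta}\to\A(\ol s)_{N\delta}$, and $[V_k,V_l]=0$ for $k+l=N$.}
\end{center}
We use induction on $N$, the case $N=0$ being trivial. Replacing $\ol u$ by $\ol u'$ multiplies $s_a\cdots s_b$ by $y_ay_b/(y_{a-1}y_{b+1})$, which is nonconstant if $n\nmid b-a+1$. So the induction hypothesis applies to $\ol u'$ for all $\ol y\in(\CC^*)^{[n]}$ outside countably many hypersurfaces. Such $\ol y$ are Zariski dense.

Let $P\in\R_{N\delta}$ be nonzero, of degree $r$ as an ordinary polynomial. We claim that
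\begin{equation}\label{detect}
\rho_r(P(\ol u))\ne0.
\end{equation}
Let $P'\in\R_{(N-r)\delta}$ be obtained from the degree $r$ part of $P$ by the substitution
$$T_{p,1}\mapsto e_p(\ol u'),\qquad T_{p,k}\mapsto T_{p,k-1}\quad(k\geq2).$$
As $\ol y$ varies, $\ol u'$ runs through all tuples with product $U$, so $(e_0(\ol u'),\ldots,e_{n-1}(\ol u'))$ runs through $\{1\}\times\CC^{n-1}$. A nonzero homogeneous polynomial stays nonzero when one variable is set to $1$. Hence $P'\ne0$ on a nonempty Zariski open set of $\ol y$. Choose $\ol y$ in this set so that the induction hypothesis applies. By Lemma~\ref{stack} and that hypothesis, $Z^{-1}\rho_r(P(\ol u))$ takes there the value $P'(\ol u')\ne0$. This proves~\eqref{detect}.

Thus $P\mapsto P(\ol u)$ is injective on $\R_{N\delta}$, and it is bijective by Lemma~\ref{upper}. In particular, a commutator $C=[E_{p,k}(\ol u),E_{p',l}(\ol u)]$ with $k,l\geq1$ and $k+l=N$ equals $P(\ol u)$ for some $P$. By Lemma~\ref{stack}, $\rho_rC=0$ for $r\geq3$, and
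$$\rho_2C=Z\cdot[E_{p,k-1}(\ol u'),E_{p',l-1}(\ol u')],$$
which is zero by the induction hypothesis and density. By~\eqref{detect}, $P$ is linear, that is, $C\in V_N$. Lemma~\ref{linear} gives $C=0$.

(b) By (a), the $F_k^{\mu_l}$ are free generators exactly when they form a basis of $V_k$ for each $k$. By~\eqref{expansion}, this fails exactly when some nonzero polynomial of the form
$$c_0(U+(-\mu)^n)+\sum_{p=1}^{n-1}c_p(-\mu)^{n-p}$$
vanishes at $\mu_1,\ldots,\mu_n$. This happens if and only if $\prod_l(\mu_l-\mu)$ has that form, that is, if and only if $\mu_1\cdots\mu_n=U$.
\end{proof}

\begin{rem}\label{sharp}
(a) In the notation of~\cite{FT}, the excluded case is $\mu_1\cdots\mu_n=\prod_{i=0}^{n-1}(s_0\cdots s_i)$. In that case $F_k^{\mu_1},\ldots,F_k^{\mu_n}$ are linearly dependent.

(b) The hypothesis on $q$ cannot simply be dropped. Let $q^2=-1$, and write the two variables of color $i$ as $m_i\pm h_i$. Then
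$$\frac{K_1\star K_1}{K_2}=(-d)^{-n}\sum_{\epsilon\in\{\pm1\}^{[n]}}\ \prod_{i\in[n]}
\frac{2\epsilon_ih_im_{i+1}+2\epsilon_{i+1}h_{i+1}m_i-qd^{-1}X_i-qdX_{i+1}}{4\epsilon_ih_im_i}.$$
Only the two terms of the expanded numerator that contain every $\epsilon_i$ survive the summation. Hence $E_{0,1}\star E_{0,1}=2(-d)^{-n}E_{0,2}$, and the generators are not free.
\end{rem}

\section{The cases $n=1$ and $n=2$}

For $n\leq2$, let $\omega_{i,j}$ be the product of all the functions in~\eqref{omega} that apply to the pair $(i,j)$. Up to Remark~\ref{normalization}, this gives the products used in~\cite[Section 4]{FT}. We impose the wheel conditions for both signs $\epsilon$, and we assume, as in~\cite{FJM}, that $q$ and $d$ are multiplicatively independent.

\subsection{$n=2$}
$\ $

The inequality $n\geq3$ was used only in Lemma~\ref{direction} and in cutting the string in Lemma~\ref{upper}. Neither step is needed now, since~\eqref{nonres} holds and the zeros in Lemma~\ref{upper} are distinct. So Theorem~\ref{main} holds with the same proof.

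\subsection{$n=1$}
$\ $

Here $s_0=1$ and $D=\prod_{j\ne j'}(x_j-x_{j'})$, and we let $V_k$ be spanned by
$$E_{0,k}=K_k:=\prod_{j\ne j'}\frac{x_j-q^{-2}x_{j'}}{x_j-x_{j'}}.$$
Every variable of this product has charge $1$, so Lemma~\ref{member} needs no determinant. The second half of Lemma~\ref{linear} reduces to $\phi_0(K_N)\ne0$. The rest of the proof of Theorem~\ref{main}(a) is unchanged. It gives the theorem of~\cite{FHHSY} that $\A(1)$ is the polynomial algebra in $K_1,K_2,\ldots$.

\begin{thebibliography}{FHHSY}

\bibitem[FHHSY]{FHHSY}
B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi, S.~Yanagida,
\emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials},
J. Math. Phys. \textbf{50} (2009), no.~9; arXiv:0904.2291.

\bibitem[FJM]{FJM}
B.~Feigin, M.~Jimbo, E.~Mukhin,
\emph{Commutative subalgebra of a shuffle algebra associated with quantum toroidal $\mathfrak{gl}_{m|n}$},
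J. Pure Appl. Algebra \textbf{228} (2024), 107619; arXiv:2306.05223.

\bibitem[FO]{FO}
B.~Feigin, A.~Odesskii,
\emph{A family of elliptic algebras},
Int. Math. Res. Not. (1997), no.~11, 531--539.

\bibitem[FT]{FT}
B.~Feigin, A.~Tsymbaliuk,
\emph{Bethe subalgebras of $U_q(\widehat{\mathfrak{gl}}_n)$ via shuffle algebras},
Selecta Math. (N.S.) \textbf{22} (2016), 979--1011; arXiv:1504.01696. We use the numbering of the arXiv version.

\bibitem[GZ]{GZ}
A.~Garbali, P.~Zinn-Justin,
\emph{Shuffle algebras, lattice paths and the commuting scheme},
arXiv:2110.07155.

\bibitem[N1]{N1}
A.~Negu\c{t},
\emph{The shuffle algebra revisited},
Int. Math. Res. Not. (2014), no.~22; arXiv:1209.3349.

\bibitem[N2]{N2}
A.~Negu\c{t},
\emph{Quantum toroidal and shuffle algebras},
Adv. Math. \textbf{372} (2020); arXiv:1302.6202.

\bibitem[T]{T}
A.~Tsymbaliuk,
\emph{Shuffle approach towards quantum affine and toroidal algebras},
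arXiv:2209.04294.

\end{thebibliography}

\end{document}
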